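\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\pP}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\PPPP}{{\mathfrak P}}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\dd}{{\textup d}}
\newcommand{\Leb}{\mathop{\rm Leb}\nolimits}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

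\begin{document}
\title{A short proof of exponential mixing for finite-dimensional
Schr\"odinger equations with multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\textbf{Abstract.} Nersesyan proved that a weakly nonlinear
Schr\"odinger equation in $\C^n$, driven by a scalar multiplicative
noise, has exactly one stationary measure on the unit sphere, and that
this measure is absolutely continuous and exponentially mixing in total
variation. We give an elementary proof of the full theorem. Since the
flow is almost isometric, a lower bound for the transition probabilities
near the ground state spreads over the sphere by a short induction and
yields Doeblin's condition. No global controllability or stabilization
theorem is used, and the nonlinearity need only be of class $C^1$.}

\tableofcontents

\section{Introduction}\label{S:intro}

This note concerns the Cauchy problem
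\begin{align}
i\frac{\dd z}{\dd t}&=\La z+\beta(t)Bz+\e F(z),\label{E:eq}\\
z(0)&=z_0\label{E:ic}
\end{align}
in $\C^n$. The matrices $\La$ and $B$ are Hermitian, $\e$ is a small
real parameter, and $F:\C^n\to\C^n$ is $C^1$ in the real sense, with
$\lag F(z),z\rag\in\R$ for every $z$. The noise is built from i.i.d.\
random elements $\eta_0,\eta_1,\dots$ of $L^2([0,1],\R)$ by the rule
\begin{equation}\label{E:noise}
\beta(t)=\eta_k(t-k),\qquad k\le t<k+1.
\end{equation}
The norm of a solution is conserved, so its values at integer times form
a Markov chain on the unit sphere $S$ when $z_0\in S$.

For real-analytic $F$, Nersesyan \cite[Theorem 2.3]{N} showed that this
chain is exponentially mixing, even though the noise may be bounded,
arbitrarily small and confined to finitely many modes. The global part
of his proof steers every point of $S$ close to the first eigenvector
$e_1$ of $\La$. It uses a Lyapunov feedback from Beauchard, Coron,
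Mirrahimi and Rouchon \cite{BCMR}, and then perturbs the first eigenvalue
to obtain rationally independent frequencies, which correct the phases
and provide a common arrival time. The local part combines degree theory
with a theorem of Agrachev, Kuksin, Sarychev and Shirikyan \cite{AKSS} on
analytic images of measures. A coupling construction and estimates of
hitting times join the two parts.

Shirikyan \cite{S} later gave a general mixing criterion whose proof
replaces the coupling by a contraction argument; see also Raqu\'epas
\cite{R} and Mertz, Nersesyan and Rissel \cite{MNR}. These criteria still
require global approximate controllability. The shortest route to the
theorem that we know from the literature is therefore to adapt \cite{S}
to noises without full support, while keeping the global control theory
of \cite{N}. The recent results of Gao and Kuksin \cite{GK} on bounded
noises require dissipation, which is absent here.

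The point of this note is that the global control theory can be omitted.
Call $e^{-i\la_1t}e_1$, where $\la_1$ is the eigenvalue of $e_1$, the
reference trajectory. The linearization along it is controllable. Hence,
for some $\de>0$, the noise has a fixed positive chance of reducing the
distance to this trajectory from $3\de$ to $\de$ in one unit of time. On
the other hand, for small $\e$ the distance between two solutions with
the same noise at most doubles over a given time interval. So a
realization of the noise that brings one initial point within $\de$ of
the reference trajectory brings its $\de$-neighbors within $3\de$, and
one more step can bring them within $\de$. The set of initial points
captured in this way grows by $\de$ per unit of time, and after about
$\pi/\de$ steps it is all of $S$. This gives Doeblin's condition.
Absolute continuity then follows by starting the chain from the volume
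measure, so analyticity and \cite{AKSS} are not needed either.

We have not seen this induction used for the problem; the remaining
ingredients are known, and we include their proofs. Lemma \ref{L:lin} is
the dual form of a computation in \cite[Lemma 3.2]{N}, which goes back to
Beauchard \cite{B}. Lemma \ref{L:loc} is a variant of the local lower
bounds in \cite[Section 1.2]{S} and \cite[Section 3.2]{R}, and the
contraction argument is Doeblin's (see \cite[Chapter 16]{MT}). Comparing
distant initial points through a chain of close ones recalls the path
coupling of Bubley and Dyer \cite{BD}. Connectedness is also a familiar
way from local to global statements for random walks on compact groups
\cite{Bh} and for systems that are locally controllable at every point
\cite{BCFS}.

In Section \ref{S:app} we return to the Galerkin approximations treated
in \cite{N}. The Appendix records two textbook facts used in the proof.

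\bigskip
\noindent\textbf{Notation}

\medskip\noindent
$\lag\cdot,\cdot\rag$ is the scalar product of $\C^n$, linear in the
first argument, and $\|\cdot\|$ is its norm.\\
$H=L^2([0,1],\R)$, with norm $\|\cdot\|_H$.\\
$d=2n-1$ is the real dimension of $S$, and $m$ is the Riemannian volume
on $S$.\\
$T_aS=\{x\in\C^n:\Re\lag a,x\rag=0\}$ and
$B_S(a,r)=\{z\in S:\|z-a\|<r\}$.\\
$L$ is a Lipschitz constant for $F$ on $S$.\\
$\PP(S)$ is the space of Borel probability measures on $S$. It is
complete for the distance
$\|\mu_1-\mu_2\|_{var}=\sup_\Gamma|\mu_1(\Gamma)-\mu_2(\Gamma)|$.\\
An inequality between measures is meant to hold on every Borel set.

\section{Main result}

\subsection{Uniqueness and exponential mixing}

For $z\in S$ and $u\in H$, let $\RR^\e(z,u)\in S$ be the value at $t=1$
of the solution of (\ref{E:eq}), (\ref{E:ic}) with $z_0=z$ and
$\beta=u$. The chain issued from $z$ is given by $\UU_0^\e(z)=z$ and
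$\UU_{k+1}^\e(z)=\RR^\e(\UU_k^\e(z),\eta_k)$. Put
$$
P_k^\e(z,\Gamma)=\pP\{\UU_k^\e(z)\in\Gamma\},\qquad
\PPPP_k^{\e*}\nu=\int_SP_k^\e(z,\cdot)\,\nu(\dd z).
$$
Stationary measures are the fixed points of $\PPPP_1^{\e*}$ in $\PP(S)$.
Let $e_1,\dots,e_n$ be an orthonormal eigenbasis of $\La$, with
eigenvalues $\la_1\le\dots\le\la_n$. Our two hypotheses are those
of~\cite{N}.

\begin{condition}\label{C:noise}
There are an orthonormal basis $\{g_j\}$ of $H$ and numbers $b_j\ge0$
with $\sum_jb_j^2<\infty$ such that
$$
\eta_k=\sum_{j=1}^\infty b_j\xi_{jk}g_j.
$$
The real random variables $\xi_{jk}$ are independent, $\E\xi_{jk}^2=1$,
and $\xi_{jk}$ has a continuous density $\rho_j$ with $\rho_j(0)>0$.
\end{condition}

\begin{condition}\label{C:mat}
We have $\la_1<\dots<\la_n$, and none of the numbers
$\lag Be_1,e_j\rag$, $1\le j\le n$, is zero.
\end{condition}

\begin{theorem}\label{T:main}
Under Conditions \ref{C:noise} and \ref{C:mat}, there is an integer
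$N\ge1$, depending only on $\La$, $B$ and $\{g_j\}$, with the following
property. If
\begin{equation}\label{E:b}
b_j\ne0\quad\text{for }1\le j\le N,
\end{equation}
then there are $\e_0,C,c>0$ such that for $|\e|<\e_0$ the chain has
exactly one stationary measure $\mu\in\PP(S)$, this measure is absolutely
continuous with respect to $m$, and
\begin{equation}\label{E:mix}
\|\PPPP_k^{\e*}\nu-\mu\|_{var}\le Ce^{-ck}
\quad\text{for all }\nu\in\PP(S),\ k\ge1.
\end{equation}
\end{theorem}

\subsection{Proof of Theorem \ref{T:main}}

We need two lemmas, both established in Section \ref{S:lem}. The first
is a Gronwall estimate, which says that the flow is almost isometric
whatever the noise.

\begin{lemma}\label{L:lip}
For all $\e\in\R$, $z,z'\in S$ and $u,u'\in H$,
\begin{equation}\label{E:lip}
\|\RR^\e(z,u)-\RR^\e(z',u')\|
\le e^{L|\e|}\big(\|z-z'\|+\|B\|\,\|u-u'\|_H\big).
\end{equation}
In addition, $\RR^\e(\cdot,u)$ is a bijection of $S$ with Lipschitz
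inverse.
\end{lemma}

The second comes from the implicit function theorem. It concerns only
points near the circle $\CC=\{e^{i\theta}e_1:\theta\in\R\}$, on which
$\RR^0(\cdot,0)$ acts as multiplication by $\omega=e^{-i\la_1}$.

\begin{lemma}\label{L:loc}
Under Conditions \ref{C:noise} and \ref{C:mat}, there is an integer
$N\ge1$, depending only on $\La$, $B$ and $\{g_j\}$, such that
(\ref{E:b}) implies the following. For some $\de,p\in(0,1)$,
\begin{equation}\label{E:loc}
P_1^\e(z,\cdot)\ge p\,m_{\omega a}
\quad\text{whenever }a\in\CC,\ z\in B_S(a,3\de),\ |\e|<\de,
\end{equation}
where $m_y\in\PP(S)$ denotes the normalized restriction of $m$ to
$B_S(y,\de)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:main}]
Take $N$, $\de$ and $p$ from Lemma \ref{L:loc}. Put
$l=1+\lceil\pi/\de\rceil$ and $a_k=\omega^ke_1\in\CC$. Choose
$\e_0\in(0,\de]$ with $e^{Ll\e_0}\le2$, and let $|\e|<\e_0$.

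\vspace{6pt}\textbf{Step 1.} We prove Doeblin's condition in the form
\begin{equation}\label{E:doeb}
P_l^\e(z,\cdot)\ge p^l\,m_{a_l}\quad\text{for every }z\in S.
\end{equation}
Join $e_1$ to $z$ by an arc in $S$ of length at most $\pi$, and pick on
it points $z_1=e_1,z_2,\dots,z_l=z$ with $\|z_{k+1}-z_k\|\le\de$. It is
enough to show that
\begin{equation}\label{E:ind}
P_k^\e(z_k,\cdot)\ge p^k\,m_{a_k},\qquad k=1,\dots,l.
\end{equation}
For $k=1$ this is a case of (\ref{E:loc}). Assume it for some $k<l$.
Applying (\ref{E:lip}) $k$ times with $u=u'$, we get
$\|\UU_k^\e(z_{k+1})-\UU_k^\e(z_k)\|\le2\de$ for every realization of
the noise. Therefore
$$
P_k^\e\big(z_{k+1},B_S(a_k,3\de)\big)
\ge P_k^\e\big(z_k,B_S(a_k,\de)\big)\ge p^k.
$$
The Markov property and (\ref{E:loc}) with $a=a_k$ now give
$$
P_{k+1}^\e(z_{k+1},\cdot)
\ge\int_{B_S(a_k,3\de)}P_1^\e(y,\cdot)\,P_k^\e(z_{k+1},\dd y)
\ge p^{k+1}m_{a_{k+1}},
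$$
which is (\ref{E:ind}) for $k+1$.

\vspace{6pt}\textbf{Step 2.} By (\ref{E:doeb}), we can write
$P_l^\e(z,\cdot)=p^lm_{a_l}+(1-p^l)\widetilde P(z,\cdot)$ with a Markov
kernel $\widetilde P$. The first term does not depend on $z$, so
$\PPPP_l^{\e*}$ contracts distances in $\PP(S)$ by the factor $1-p^l$.
Let $\mu$ be its unique fixed point. The measure $\PPPP_1^{\e*}\mu$ is a
fixed point too, and so is every stationary measure. Hence $\mu$ is the
unique stationary measure, and
$$
\|\PPPP_k^{\e*}\nu-\mu\|_{var}\le(1-p^l)^{\lfloor k/l\rfloor}.
$$
This gives (\ref{E:mix}).

\vspace{6pt}\textbf{Step 3.} Let $\Gamma$ be a Borel set with
$m(\Gamma)=0$, and let $\nu=m/m(S)$. By Lemma \ref{L:lip}, for every
realization of the noise the set $(\UU_k^\e)^{-1}(\Gamma)$ is a Lipschitz
image of $\Gamma$, so it has zero volume. By Fubini's theorem,
$$
\PPPP_k^{\e*}\nu(\Gamma)=\E\,\nu\big((\UU_k^\e)^{-1}(\Gamma)\big)=0.
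$$
Letting $k\to\infty$ in (\ref{E:mix}), we obtain $\mu(\Gamma)=0$.
\end{proof}

\begin{remark}
As in \cite{N}, the law of the noise is fixed before $\e_0$ is chosen.
This order cannot be reversed. Take $n=1$, $\La=0$, $B=1$ and
$F(z)=z\Im(z^2)$. For $z=e^{i\theta}$ the equation becomes
$\dot\theta=-\beta-\e\sin2\theta$. Given $\e>0$, take the trigonometric
basis, uniformly bounded $\xi_{jk}$, and $b_j>0$ with $\sum_jb_j$ so small
that $|\beta|\le\e/2$. Then no solution leaves the arc $|\theta|\le\pi/4$
or the arc $|\theta-\pi|\le\pi/4$, and (\ref{E:mix}) fails.
\end{remark}

\section{Controllability of the linearized equation}\label{S:lin}

The map $(\e,z,u)\mapsto\RR^\e(z,u)$ is of class $C^1$ (see the
Appendix). Let
$$
A=D_u\RR^0(e_1,0):H\to T_{\omega e_1}S.
$$
Then $Au=y(1)$, where $i\dot y=\La y+u(t)e^{-i\la_1t}Be_1$ and $y(0)=0$.
In the eigenbasis of $\La$ this reads
\begin{equation}\label{E:A}
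Au=-i\sum_{k=1}^n\lag Be_1,e_k\rag
\Big(\int_0^1u(t)e^{i(\la_k-\la_1)t}\dd t\Big)e^{-i\la_k}e_k.
\end{equation}
The next lemma is all the control theory we need.

\begin{lemma}\label{L:lin}
Under Condition \ref{C:mat}, the vectors $Ag_j$, $j\ge1$, span the real
vector space $T_{\omega e_1}S$.
\end{lemma}

\begin{proof}
Let $x\in T_{\omega e_1}S$ satisfy $\Re\lag Ag_j,x\rag=0$ for all $j$. We
must show that $x=0$. By (\ref{E:A}),
$\Re\lag Au,x\rag=\int_0^1u(t)h(t)\,\dd t$, where
$$
h(t)=\Im\sum_{k=1}^n\alpha_ke^{i(\la_k-\la_1)t},\qquad
\alpha_k=\lag Be_1,e_k\rag\lag e^{-i\la_k}e_k,x\rag.
$$
As $\{g_j\}$ is a basis, $h$ vanishes on $[0,1]$. The frequencies $0$ and
$\pm(\la_k-\la_1)$, $k\ge2$, are distinct, so the corresponding
exponentials are linearly independent. Thus $\Im\alpha_1=0$ and
$\alpha_k=0$ for $k\ge2$. Also
$\Re\alpha_1=\lag Be_1,e_1\rag\Re\lag\omega e_1,x\rag=0$, because $B$ is
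Hermitian and $x$ is a tangent vector. So all the $\alpha_k$ vanish, and
since $\lag Be_1,e_k\rag\ne0$, we get $x=0$.
\end{proof}

\section{Proof of Lemmas \ref{L:lip} and \ref{L:loc}}\label{S:lem}

\begin{proof}[Proof of Lemma \ref{L:lip}]
Let $z(t)$ and $z'(t)$ be the two solutions. Their difference $y(t)$
satisfies
$$
i\dot y=(\La+uB)y+(u-u')Bz'(t)+\e\big(F(z(t))-F(z'(t))\big).
$$
The matrices $\La+u(t)B$ are Hermitian, so they generate a unitary
propagator, and Duhamel's formula gives
$$
\|y(t)\|\le\|y(0)\|+\|B\|\,\|u-u'\|_H+L|\e|\int_0^t\|y(s)\|\,\dd s,
\qquad 0\le t\le1.
$$
Gronwall's inequality yields (\ref{E:lip}). The inverse of
$\RR^\e(\cdot,u)$ is obtained by solving the equation backward from
$t=1$, and the same estimate applies to it.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:loc}]
By Lemma \ref{L:lin}, there is a set $J$ of $d$ indices such that
$\{Ag_j\}_{j\in J}$ is a basis of $T_{\omega e_1}S$. Put $N=\max J$ and
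$E=\mathop{\rm span}\{g_j:j\in J\}\subset H$, and assume (\ref{E:b}).

\vspace{6pt}\textbf{Step 1.} Split the noise into independent parts
$\eta_0=\zeta+\zeta'$, with $\zeta\in E$ and $\zeta'\in E^\perp$. The
density of $\zeta$ is $\prod_{j\in J}b_j^{-1}\rho_j(x_j/b_j)$. It is at
least some $\kappa>0$ on an open ball $Q\subset E$ centered at zero.
Furthermore,
\begin{equation}\label{E:small}
\pP\{\|\zeta'\|_H<r\}>0\quad\text{for every }r>0.
\end{equation}
To see this, consider the independent events
$\{\sum_{j>M}b_j^2\xi_{j0}^2<r^2/2\}$ and
$\{\sum_{j\le M}b_j^2\xi_{j0}^2<r^2/2\}$. The first has positive
probability for large $M$ by Markov's inequality, and so has the second
because each $\rho_j$ is positive near zero. On their intersection,
$\|\zeta'\|_H\le\|\eta_0\|_H<r$.

\vspace{6pt}\textbf{Step 2.} Let $G$ be the set of
$(\e,z,w,y)\in\R\times S\times E^\perp\times S$ for which the equation
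$$
\RR^\e(z,v+w)=y
$$
has a solution $v\in Q$. If $a=e^{i\theta}e_1$, then
$\RR^0(a,\cdot)=e^{i\theta}\RR^0(e_1,\cdot)$ by linearity. So at the
point $(\e,z,w,y)=(0,a,0,\omega a)$ the equation is solved by $v=0$, and
the derivative in $v$ there is the isomorphism
$e^{i\theta}A:E\to T_{\omega a}S$. By the implicit function theorem, this
point is interior to $G$. As $a$ runs over $\CC$, these points form a
compact set, which therefore lies at a positive distance from the
complement of $G$. Hence there is $\de\in(0,1)$ such that
\begin{equation}\label{E:onto}
\RR^\e(z,Q+w)\supset B_S(\omega a,\de)
\end{equation}
whenever $a\in\CC$, $z\in B_S(a,3\de)$, $|\e|<\de$, and $w\in E^\perp$
with $\|w\|_H<\de$.

\vspace{6pt}\textbf{Step 3.} Fix such $a,z,\e,w$ and a Borel set
$\Gamma\subset B_S(\omega a,\de)$. By (\ref{E:lip}), the map
$f(v)=\RR^\e(z,v+w)$ is Lipschitz on $E$ with constant $K=e^L\|B\|$. By
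(\ref{E:onto}), it sends $Q\cap f^{-1}(\Gamma)$ onto $\Gamma$. Such a map
multiplies $d$-dimensional volumes by at most $K^d$, so
$$
\pP\{\RR^\e(z,\zeta+w)\in\Gamma\}
\ge\kappa\Leb\big(Q\cap f^{-1}(\Gamma)\big)\ge\kappa K^{-d}m(\Gamma).
$$
Integrating over $\|w\|_H<\de$ against the law of $\zeta'$ and using
independence, we find
$$
P_1^\e(z,\Gamma)\ge\kappa K^{-d}\,\pP\{\|\zeta'\|_H<\de\}\,m(\Gamma).
$$
The factor in front of $m(\Gamma)$ is positive by (\ref{E:small}).
Neither this factor nor the volume of $B_S(\omega a,\de)$ depends on $a$,
$z$ or $\e$, and (\ref{E:loc}) follows.
\end{proof}

\section{Application}\label{S:app}

Let $e_j=\sqrt2\sin(j\pi x)$, and let $\Pi_n$ be the orthogonal
projection of $L^2([0,1],\C)$ onto the span of $e_1,\dots,e_n$. The
example that motivates \cite{N} is the Galerkin system
\begin{equation}\label{E:gal}
i\partial_tz=-\partial_x^2z+\beta(t)\Pi_n(Vz)+\e\Pi_n(|z|^\sigma z)
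\end{equation}
on this span, where $\sigma>0$ and $V$ is a real polynomial. Its
nonlinearity is in general not real-analytic, but it is $C^1$ for every
$\sigma>0$. So Theorem \ref{T:main} gives \cite[Theorem 5.1]{N} directly
in the whole range of $\sigma$.

\begin{theorem}
Assume Condition \ref{C:noise}, and let $\sigma>0$ and $k\ge2$. For
Lebesgue-almost every real polynomial $V$ of degree at most $k$, the
conclusions of Theorem \ref{T:main} hold for (\ref{E:gal}).
\end{theorem}

\begin{proof}
We check Condition \ref{C:mat} as in \cite{N}. The eigenvalues
$j^2\pi^2$ are distinct. Each linear functional
$V\mapsto\lag Ve_1,e_j\rag$ is non-zero, since $\lag x^2e_1,e_1\rag>0$ and
$$
\lag x^2e_1,e_j\rag=\frac{(-1)^{j-1}\,8j}{\pi^2(j^2-1)^2},\qquad j\ge2.
$$
So the condition holds for all $V$ outside a union of $n$ hyperplanes.
\end{proof}

\section{Appendix}

Besides the implicit function and contraction mapping theorems, we used
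the following two standard facts.

\vspace{6pt}\noindent\textbf{Dependence on the data.} Let
$\beta=u\in H$. Equation (\ref{E:eq}) is locally uniquely solvable and
conserves the norm, so its solutions exist on all of $[0,1]$, in either
direction of time. The solution issued from $z_0$ is the zero in
$C([0,1],\C^n)$ of the map
$$
z(\cdot)\longmapsto
z(\cdot)-z_0+i\int_0^{\,\cdot}\big(\La z+uBz+\e F(z)\big)\,\dd s.
$$
This map is $C^1$ jointly in $(z(\cdot),\e,z_0,u)$. Its derivative in
$z(\cdot)$ is the identity plus a Volterra operator with an integrable
coefficient, and is thus invertible. By the implicit function theorem,
$\RR^\e(z_0,u)$ is a $C^1$ function of $(\e,z_0,u)$.

\vspace{6pt}\noindent\textbf{Lipschitz images.} Both $m$ and the Lebesgue
measure on a $d$-dimensional Euclidean space coincide with the
$d$-dimensional Hausdorff measure $\mathcal H^d$. A map $f$ with
Lipschitz constant $K$ multiplies diameters by at most $K$, so
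$\mathcal H^d(f(X))\le K^d\mathcal H^d(X)$ for every set $X$; see
\cite[Chapters 2 and 3]{EG}.

\begin{thebibliography}{99}

\bibitem{AKSS} A.~Agrachev, S.~Kuksin, A.~Sarychev and A.~Shirikyan,
On finite-dimensional projections of distributions for solutions of
randomly forced 2D Navier--Stokes equations, \emph{Ann. Inst. H.
Poincar\'e Probab. Statist.} 43 (2007), 399--415.

\bibitem{B} K.~Beauchard, Local controllability of a 1-D Schr\"odinger
equation, \emph{J. Math. Pures Appl.} 84 (2005), 851--956.

\bibitem{BCMR} K.~Beauchard, J.-M.~Coron, M.~Mirrahimi and P.~Rouchon,
Implicit Lyapunov control of finite dimensional Schr\"odinger equations,
\emph{Systems Control Lett.} 56 (2007), 388--395.

\bibitem{Bh} R.~N.~Bhattacharya, Speed of convergence of the $n$-fold
convolution of a probability measure on a compact group, \emph{Z.
Wahrsch. Verw. Gebiete} 25 (1972), 1--10.

\bibitem{BCFS} U.~Boscain, D.~Cannarsa, V.~Franceschi and M.~Sigalotti,
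Local controllability does imply global controllability,
arXiv:2110.06631.

\bibitem{BD} R.~Bubley and M.~Dyer, Path coupling: a technique for
proving rapid mixing in Markov chains, \emph{Proc. 38th IEEE Symposium on
Foundations of Computer Science} (1997), 223--231.

\bibitem{EG} L.~C.~Evans and R.~F.~Gariepy, \emph{Measure Theory and Fine
Properties of Functions}, CRC Press, 1992.

\bibitem{GK} P.~Gao and S.~Kuksin, Long-time behaviour of dynamical
systems driven by bounded mixing noises, arXiv:2607.05981.

\bibitem{MNR} L.~Mertz, V.~Nersesyan and M.~Rissel, Exponential mixing of
constrained random dynamical systems via controllability conditions,
arXiv:2403.16058.

\bibitem{MT} S.~P.~Meyn and R.~L.~Tweedie, \emph{Markov Chains and
Stochastic Stability}, Springer, 1993.

\bibitem{N} V.~Nersesyan, Exponential mixing for finite-dimensional
approximations of the Schr\"odinger equation with multiplicative noise,
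arXiv:0710.3693.

\bibitem{R} R.~Raqu\'epas, A note on Harris' ergodic theorem,
controllability and perturbations of harmonic networks, arXiv:1801.05375.

\bibitem{S} A.~Shirikyan, Controllability implies mixing I. Convergence
in the total variation metric, \emph{Russian Math. Surveys} 72 (2017),
939--953; arXiv:1803.01892.

\end{thebibliography}

\end{document}
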